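\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\case}[1]{\medskip\centerline{\it #1}\nopagebreak\smallskip}

\begin{document}
\title{Exact steady states of the BGK model\\ for self-gravitating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spherical steady states of a self-gravitating gas are studied with the full Bhatnagar--Gross--Krook equation, without moment closure. We prove that only two types of hot, collision-dominated power-law cusp are possible without a central mass, and that exact solutions near the center realize both. For the stellar collision rate their densities behave as $r^{-16/7}$ and $r^{-12/5}$. Their velocity tails decay as $\exp(-cv^{5/4})$ and $\exp(-cv)$, with explicit constants. The accretion cusp and the two halos suggested earlier by moment equations are shown not to exist.
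\end{abstract}

\section{Introduction}

Power-law steady states have long guided the kinetic theory of star clusters \cite{spitzer}. Familiar examples are the $r^{-7/2}$ halo \cite{ss}, the $r^{-7/4}$ cusp around a black hole \cite{bw} and the self-gravitating $r^{-4/3}$ cusp \cite{ec}. They belong to the limit of rare collisions. Gas models \cite{lbe} offer a second route, at the price of a postulated law of heat conduction.

Allahverdyan and Nieuwenhuizen \cite{an} proposed to cover both frequent and rare collisions by the Bhatnagar--Gross--Krook (BGK) equation \cite{bgk}. They took the tangential velocities to be Maxwellian, passed to moment equations and balanced the leading terms. This gave a conducting cusp with density $n\sim r^{-16/7}$, an outflow cusp $r^{-12/5}$, an accretion cusp $r^{-5/2}$, a halo $r^{-7/2}$ and an evaporating halo $r^{-2}$. The temperature laws of the first two, $r^{-2/7}$ and $r^{-2/5}$, also occur in fluid models of the solar corona \cite{corona}. Such a calculation does not tell whether any solution of the kinetic equation has these profiles.

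The exact results known to us do not decide this either. Planar BGK heat flow can be solved in the absence of forces \cite{santos}. With uniform gravity there is a formal series, which appears to diverge \cite{tij}. Existence theorems cover the force-free BGK equation in a slab \cite{slab} and hydrodynamic limits of the steady Boltzmann equation around regular profiles \cite{hydro}. With a self-consistent electric field, steady states close to equilibrium were constructed recently \cite{cj}. In a gravitational cusp, however, the density, temperature and force are all unbounded.

Here we decide the question for each of the five regimes. The first two are realized by exact solutions near the center, and they exhaust the hot, collision-dominated power-law cusps without a central mass. This is proved for a family of collision laws that includes hard spheres and Maxwell molecules. We also find the exact amplitudes and the high-velocity tails. The other three regimes are impossible.

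Section 2 introduces the equation and two of its consequences. Section 3 treats in turn a central mass, the overdamped core and the underdamped halo.

\section{The steady BGK equation}

For particles of unit mass the equations are
\begin{equation}\label{bgk}
Df\equiv v\cdot\nabla_xf-\nabla\phi\cdot\nabla_vf=\nu\,(f_0-f),
\qquad (r^2\phi')'=4\pi Gr^2n,
\end{equation}
\begin{equation}\label{max}
f_0=\frac{n}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-\vec u|^2}{2T}\Big),
\qquad \nu=\gamma nT^{-\omega}.
\end{equation}
Here $r=|x|$, and $n$, $\vec u=u\,x/r$, $T$ are the density, mean velocity and temperature of $f$. The pressure is $p=nT$. We allow any $\omega>-1$. The stellar rate of \cite{an} has $\omega=3/2$, Maxwell molecules have $\omega=0$, and hard spheres have $\omega=-1/2$.

By a {\it steady state} on an interval of radii we mean a measurable $f(r,v_r,|v_\perp|)\ge0$ that obeys the kinetic equation along every orbit with $x\times v\ne0$, with a $C^2$ potential obeying the Poisson equation and $\phi'\geq0$. We require $n>0$, $T>0$ and $u$ to be continuous, and $\int|v|^3f\,\dd v$ to be locally bounded.

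Below, $c$, $C$, $N$ are positive constants that may change from line to line. The sign $\simeq$ means that a ratio tends to one, and $\asymp$ that it lies between $c$ and $C$.

\subsection{Moments and currents}

Let $A(x,v)$ be a polynomial in $v$ whose coefficients are $C^1$ and supported in a shell. If the moments of $f$ up to one order above the degree of $A$ are locally bounded, then
\begin{equation}\label{weak}
\iint f\,DA\,\dd x\,\dd v=\iint\nu\,(f-f_0)A\,\dd x\,\dd v .
\end{equation}
To see this, multiply $A$ by cutoffs in $|x\times v|$ and in $E=v^2/2+\phi$, which commute with $D$. Then integrate along orbits using Liouville's theorem, and remove the cutoffs.

It follows that the currents of mass and energy,
\begin{equation}\label{JL}
J=4\pi r^2\int v_rf\,\dd v,\qquad L=4\pi r^2\int v_rEf\,\dd v,
\end{equation}
are constant. The part of $L$ not carried by $f_0$ is
\begin{equation}\label{Q}
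Q=4\pi r^2\int v_r\frac{v^2}{2}(f-f_0)\,\dd v
=L-J\Big(\frac{u^2}2+\frac{5T}2+\phi\Big).
\end{equation}

\subsection{Outgoing particles}

Consider a particle leaving a collision at radius $s<r$ with $v_r>0$ and
\[
a^2\equiv v_r^2-2[\phi(r)-\phi(s)]>0 .
\]
By conservation of energy and angular momentum, its radial velocity stays at least $a$ up to radius $r$. There it has a value $v_r^*\in[a,|v|]$. The probability of no collision on the way is at least $e^{-\tau/a}$, where $\tau=\int_s^r\nu\,\dd r'$.

We integrate Eq.~(\ref{bgk}) along these orbits and drop all other contributions, which are nonnegative. Liouville's theorem gives, for any $F\ge0$,
\begin{equation}\label{esc}
r^2\!\int_{v_r>0}\! v_rF(v_r)f(r,v)\,\dd v\ \ge\
\int^r\!\dd s\,s^2\nu(s)\int F(v_r^*)\,e^{-\tau/a}f_0(s,v)\,\dd v .
\end{equation}
The last integral runs over the velocities just described.

\section{Steady states}

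\subsection{Central mass}\label{bh}

Let $\omega=3/2$. Suppose that $n\asymp r^{-\alpha}$, $T\asymp1/r$ and $|u|\le C\sqrt T$ for $r\to0$, as expected near a black hole. The Poisson equation implies $\alpha<3$ and $\phi'\le C/r^2$. For fixed small $r$ we therefore have
\[
\phi(r)-\phi(s)\le C/s,\qquad \nu(s)\asymp s^{3/2-\alpha},\qquad \tau\le Cs^{-1/2}.
\]
In Eq.~(\ref{esc}) keep the velocities with $k\le v_r\sqrt s\le 2k$ and $|v_\perp|\sqrt s\le1$, where $k$ is a large constant. They make up at least a fixed fraction of $f_0$, and have $a\ge s^{-1/2}$ and $\tau/a\le C$. With $F=v_r^2$,
\[
r^2\int|v|^3f\,\dd v\ge c\int_0^r s^{5/2-2\alpha}\,\dd s .
\]
Hence {\it a steady cusp of this kind must have $\alpha<7/4$.}

The accretion regime of \cite{an}, with $\alpha=5/2$, is thus excluded. The choice $F=v_r$ shows that even its temperature would be infinite, because of the particles ejected from the vicinity of the hole.

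\subsection{Overdamped core: the possible cusps}\label{class}

We call a steady state an {\it overdamped cusp} if it has no central point mass and, for $r\to0$,
\begin{equation}\label{cusp}
n\simeq n_0r^{-\alpha},\quad T\simeq T_0r^{-b}\ \ (b>0),\quad
\frac{\sqrt T}{\nu r}\to0,\quad \int|v|^5f\,\dd v\le CnT^{5/2}.
\end{equation}
The third condition says that the Knudsen number vanishes at the center. Again $\alpha<3$. Nothing is assumed about the derivatives of $n$ and $T$.

Take $s\to0$, and use $s$, $n_0s^{-\alpha}$, $T_0s^{-b}$ as units of length, density and temperature. On the shell $1\le r\le2$ we have $n\to r^{-\alpha}$ and $T\to r^{-b}$, while $u$ and the moments up to order five stay bounded. Moreover
\[
\phi'\simeq c_s\,r^{1-\alpha},\qquad c_s=\frac{4\pi Gn_0}{(3-\alpha)T_0}\,s^{2+b-\alpha}.
\]
Let $\zeta(r)\ge0$ be smooth and supported in the shell. For $A=\zeta v_r$ the right side of Eq.~(\ref{weak}) vanishes, so $\int\zeta n\phi'\,\dd x$ is bounded. Thus $\alpha\le2+b$, $c_s$ has a finite limit $c_0$, and $\phi'$, $\phi''$ are bounded.

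Let $B$ have degree at most four in $v$, with coefficients supported in the shell and bounded in $C^1$. The rate $\nu$ is a diverging constant times $r^{\omega b-\alpha}(1+o(1))$. So Eq.~(\ref{weak}) with $A=r^{\alpha-\omega b}B$ gives
\begin{equation}\label{repl}
\iint(f-f_0)B\,\dd x\,\dd v\to0 .
\end{equation}

Next, $u\to0$ in these units. This is trivial for $J=0$. For $\alpha=2+b$ it follows from $u=O(s^{3b/2})$. If $J\ne0$ and $\alpha<2+b$, then $\phi$ and $L/J$ are $o(T)$, so $Q\simeq-J(u^2+5T)/2$. Eq.~(\ref{repl}) with $B=\zeta v_rv^2$ then forces the rescaled $J$ to zero.

Consequently $f_0$ tends to the Maxwellian $f_*$ at rest with density $r^{-\alpha}$ and temperature $r^{-b}$. For smooth $A$ of degree at most three we may take $B=DA$ in Eq.~(\ref{repl}). An integration by parts gives
\begin{equation}\label{lim}
\iint f\,DA\to\iint A\,\frac{v_rf_*}{r}\Big[\alpha+b-c_0r^{2+b-\alpha}
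+b\,\frac{r^bv^2-5}{2}\Big].
\end{equation}
For $A=\zeta v_r$ this yields $c_0r^{2+b-\alpha}=\alpha+b$. If $\alpha<2+b$, then $c_0=0$ and $\alpha=-b$. The Knudsen number would then diverge as $r^{-1-b(\omega+3/2)}$, contrary to (\ref{cusp}). Hence, in the original units,
\begin{equation}\label{hyd}
\alpha=2+b,\qquad b<1,\qquad n_0=\frac{(1-b^2)T_0}{2\pi G},\qquad
\phi\simeq-\frac{2+2b}{b}\,T .
\end{equation}

For $A=\zeta v_rv^2/2$, Eqs.~(\ref{weak}) and (\ref{lim}) give $\int\zeta\nu Q\,\dd r\simeq10\pi b\int\zeta rnT^2\,\dd r$. By Eqs.~(\ref{Q}) and (\ref{hyd}), $Q$ is zero or asymptotic to a multiple of a power of $r$. We thus obtain Fourier's law in the form
\begin{equation}\label{four}
\frac{\gamma Q}{10\pi rT^{2+\omega}}\to b .
\end{equation}

\case{Source of heat: $u=0$}

Here $J=0$ and $Q=L$. Eq.~(\ref{four}) requires
\begin{equation}\label{A}
L>0,\qquad b=\frac1{2+\omega},\qquad T_0^{2+\omega}=\frac{\gamma L}{10\pi b}.
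\end{equation}

\case{Source of mass: $u\ne0$}

Now $Q\simeq JT(4-b)/(2b)$. Since $b<1$, we need $\omega>0$ and
\begin{equation}\label{B}
J>0,\qquad b=\frac1{1+\omega},\qquad T_0^{1+\omega}=\frac{(4-b)\gamma J}{20\pi b^2}.
\end{equation}

We have proved that {\it every overdamped cusp satisfies (\ref{hyd}) together with either (\ref{A}) or (\ref{B}).} For $\omega=3/2$ the exponents are $\alpha=16/7$ and $12/5$, as anticipated in \cite{an}. The temperature amplitudes differ. For instance, with $u\simeq u_0r^{2/5}$, Eq.~(\ref{B}) reads $T_0^{5/2}=\frac92\gamma n_0u_0$. The reduced equation of \cite{an}, which balances only the energy of radial motion, gives $\frac56$ in place of $\frac92$.

\subsection{Overdamped core: exact solutions}\label{exist}

We now construct both cusps. The plan is to prescribe trial profiles, solve the resulting linear equation for $f$, and adjust the profiles until $f$ carries exactly the currents $J$ and $L$. The conservation laws will then make $f_0$ the local Maxwellian of $f$.

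\case{Trial profiles}

A bar denotes the pure power laws of Section~\ref{class}. In case (\ref{B}) a constant added to $\phi$ shifts $L$ arbitrarily, so we take $L=0$. Choose the units of length, velocity and particle number so that $G=1$ and
\[
\bar T=r^{-b},\qquad\bar\nu=r^{-1-q},\qquad
\e(r)\equiv\frac{\sqrt{\bar T}}{\bar\nu r}=r^\kappa,\qquad\kappa=q-\frac b2 .
\]
Here $q=3b$ in case (\ref{A}) and $q=2b$ in case (\ref{B}). As in the planar problem \cite{santos}, it is useful to count distance in mean free paths:
\[
z=-\frac1{\kappa\e},\qquad \frac{\dd z}{\dd r}=\frac1{\e r}.
\]

Fix $\theta\in(1/2,1)$ and a small radius $R$. Let $\rho(z)=\e$ for $z\le z(8R)$, and continue $\rho$ as a constant over the rest of the real line. Then
\begin{equation}\label{rho}
\rho(z-z')\le(1+|z'|)\rho(z).
\end{equation}
Our unknown is a function $Y=(Y_1,Y_2)$ in
\[
\mathcal B=\{Y\in L^\infty(\mathbb R;\mathbb R^2):\ |Y|\le\rho^{1+\theta}\}.
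\]
This convex set is compact and metrizable in the weak-$*$ topology. All constants in this subsection are independent of $Y$ and $R$.

For $r\le8R$ we determine the profiles from
\begin{equation}\label{ode}
\frac{p'}p=-\frac gT+\frac{Y_1}{\e r},\qquad
\frac{T'}T=-\frac Hr+\frac{Y_2}{\e r},\qquad
(r^2g)'=4\pi r^2n,\qquad\phi'=g,
\end{equation}
where $n=p/T$ and
\begin{equation}\label{H}
H=\frac{\gamma\,[L-J(5T/2+\phi)]}{10\pi rT^{2+\omega}} .
\end{equation}
So $Y$ measures the departure from hydrostatic balance and from Fourier's law.

Let $y\in\mathbb R^4$ consist of the logarithms of $p/\bar p$, $T/\bar T$, $g/\bar g$ and $\phi/\bar\phi$. By Eqs.~(\ref{hyd}), (\ref{A}), (\ref{B}), the system becomes
\[
\frac{\dd y}{\dd\ln r}=\mathcal V(y)+(Y/\e,0,0),
\]
with $\mathcal V$ smooth, independent of $r$, and $\mathcal V(0)=0$. Increasing $\theta$ slightly if necessary, we assume that no eigenvalue of $\mathcal V'(0)$ has real part $\kappa\theta$.

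We invert $\dd/\dd\ln r-\mathcal V'(0)$ by integrating from $r=0$ on the spectral subspace with real parts below $\kappa\theta$, and from $r=8R$ on the complementary one. This inverse is bounded in the norm $\sup|y|/\e^\theta$, uniformly in $R$. On a fixed ball in this norm, the nonlinear remainder has Lipschitz constant $O(R^{\kappa\theta})$. The contraction principle gives a solution with
\begin{equation}\label{y}
|y|+|r y'|\le C\e^\theta .
\end{equation}
If $Y^{(k)}\to Y$ weak-$*$, then $y^{(k)}\to y$ locally uniformly. Indeed, the sequence is equicontinuous, and every limit solves the integral equation, whose solution in the ball is unique.

Orbits can leave the region $r\le8R$, so we extend the profiles. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_1=\chi(r/4R)$. Replace $y$ by $\chi_1y$ in $p$, $T$, $\phi$, and set
\[
n=\frac pT,\qquad u=\frac{\chi_1J}{4\pi r^2n},\qquad
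\nu=\gamma nT^{-\omega}+(1-\chi_1)\bar\nu(R).
\]
For $r\le4R$, Eqs.~(\ref{ode}) still hold and $|u|+r|u'|\le C\e\sqrt T$. For all $r>0$, the functions $n$, $T$, $\phi$, $\phi'$, $\phi''$ differ from the barred ones by a small relative error, and
\[
\nu\asymp\bar\nu(\min(r,R)),\qquad\nu\ge1,\qquad
\frac{r|n'|}n+\frac{r|T'|}T+\frac{r|\nu'|}\nu+\frac{|u|+r|u'|}{\sqrt T}\le C .
\]

Let $f_0$ be the Maxwellian with these parameters. Denote by $(x_t,v_t)$ the state, a time $t$ earlier, of a particle now at $(x,v)$. It exists for all $t$ when $x\times v\neq0$, because $b<2$. Put $r_t=|x_t|$ and $\sigma_t=\int_0^t\nu(r_{t'})\,\dd t'$. Then $Df=\nu(f_0-f)$ is solved by
\begin{equation}\label{f}
f(x,v)=\int_0^\infty f_0(x_t,v_t)\,\nu(r_t)e^{-\sigma_t}\,\dd t>0 .
\end{equation}
Since $\nu e^{-\sigma}$ has unit integral, $h=f-f_0$ has the two forms
\begin{equation}\label{h}
h=-\int_0^\infty (Df_0)(x_t,v_t)\,e^{-\sigma_t}\dd t
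=\int_0^\infty[f_0(x_t,v_t)-f_0(x,v)]\,\nu(r_t)e^{-\sigma_t}\dd t .
\end{equation}

We estimate these integrals at $x=re_1$ with $r\le2R$. Write $\e=\e(r)$ and $w=v/\sqrt{T(r)}$, and let $\partial_r$ act at fixed $v$. For the moment $Y$ is continuous, so that the profiles are $C^1$.

\case{Distant collisions}

Put $\Lambda=1+\sigma_t+|w|$. While $r_t\le r$, energy conservation gives $|v_t|\le C(1+|w|)\bar T(r_t)^{1/2}$, that is, $|\dd z/\dd\sigma|\le C(1+|w|)$. While $r_t\ge r$, it gives $|v_t|\le|v|$. Since $t\le\sigma_t$,
\begin{equation}\label{range}
(r/r_t)^\kappa\le1+C\e(1+|w|)\sigma_t,\qquad r_t\le r+|v|\sigma_t .
\end{equation}
So up to time $t$ the radius, its inverse and the speed are all bounded by $C(\Lambda/\e)^N$.

We also have $|v_t|^2\ge v^2+2\phi(r)\ge(w^2-C)T(r)$. Together with (\ref{range}) and $b\le\kappa$, this gives
\begin{equation}\label{gauss}
\frac{\sigma_t}4+\frac{|v_t-\vec u(x_t)|^2}{2T(r_t)}
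\ge\frac{\sigma_t}4+\frac{c\,w^2}{1+(1+|w|)\sigma_t}-C\ge c|w|^{1/2}-C .
\end{equation}
For the last step, consider separately $\sigma_t\ge|w|^{1/2}$ and $\sigma_t<|w|^{1/2}$.

To control the derivative of the orbit, let $\Omega=\sqrt{\bar T}/r$. At all radii $|\nabla^2\phi|\le C\Omega^2$ and $\Omega\le CR^\kappa\nu$, where $\nabla^2$ denotes the Hessian. The quantity $U=\Omega(r_t)|\partial_rx_t|+|\partial_rv_t|$ therefore obeys
\[
\dot U\le C\big(\Omega(r_t)+|\dot r_t|/r_t\big)U .
\]
If $E<0$, then $|\dot r_t|/r_t\le C\Omega$. If $E\ge0$, then $\dd^2(r_t^2/2)/\dd t^2=2E-2\phi-r_t\phi'>0$. In that case $r_t$ has at most one turning point, and $\int|\dot r_t|\,\dd t/r_t\le2\ln(r_{\max}/r_{\min})$. In both cases $U\le C(\Lambda/\e)^Ne^{\sigma_t/4}$ for small $R$. A bound of the same form follows for $\partial_r\sigma_t$.

Hence the integrands in (\ref{f}) and (\ref{h}), and the $r$-derivative of the last one, are bounded by
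\begin{equation}\label{dom}
C\e^{-N}\exp(-c\sqrt\Lambda).
\end{equation}
As $\Lambda\ge t+|w|$, all moments of $f$ are finite and may be differentiated under the integral sign.

The bound on the integrand of (\ref{f}) did not use the continuity of $Y$. Orbits depend continuously on the force. By dominated convergence, the moments of $f$ are thus continuous in $r$ and weak-$*$ continuous in $Y$ on all of $\mathcal B$.

Let $\lambda=(\ln\e)^4$, and call $\nu(r)t\le\lambda$, $|w_i|\le\lambda$ the near region. There $r_t/r=1+O(\e\lambda^2)$, so $\sigma_t\simeq\nu(r)t$. Outside it $\Lambda\ge\lambda/2$. By (\ref{dom}) and $\dd t\le\dd\sigma$, the outside contributes less than any power of $\e$ to the moments of $h$ and $\partial_rh$.

\case{Nearby collisions}

Write $\tO(\e^k)$ for $O(\e^k|\ln\e|^N)$. Since $\theta>1/2$, errors $\tO(\e^{1+2\theta})$ can be absorbed in $\tO(\e^2)$. We use local units, in which $n=T=\nu=1$ at $x$, and put
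\[
\mu=(2\pi)^{-3/2}e^{-w^2/2},\qquad \psi=(\psi_1,\psi_2)=\Big(1,\frac{w^2-5}2\Big).
\]
In the near region, $\vec u$ and the gradients of $n$, $T$, $\nu$, $\phi$ are $O(\e)$, while $\nabla\vec u$ and $\nabla^2\phi$ are $O(\e^2)$. Also $\nabla z=e_1+\tO(\e^\theta)$ and $\nabla^2z=O(\e)$. The equations of motion give
\begin{gather*}
v_t=w+\tO(\e),\qquad \partial_rx_t=e_1+\tO(\e^2),\qquad\partial_rv_t=\tO(\e^2),\\
f_0(x_t,v_t)=\mu\,(1+\tO(\e)),\qquad\sigma_t=t+\tO(\e),\qquad
\partial_r[\nu(r_t)e^{-\sigma_t}]=\tO(\e).
\end{gather*}

Let $g_0$ and $h_0$ be the values of $g/T$ and $H/r$ at $x$. These two functions are $O(\e)$ and vary by $\tO(\e^2)$ along the orbit. With $z_t=z(r_t)$, Eqs.~(\ref{max}) and (\ref{ode}) give, at $(x_t,v_t)$,
\[
\nabla_x\ln f_0=e_1[-g_0-h_0\psi_2+\psi\cdot Y(z_t)]+\tO(\e^2),\qquad
\nabla_v\ln f_0=-w+\tO(\e).
\]
It follows that
\begin{align*}
(Df_0)(x_t,v_t)&=\mu w_1[-h_0\psi_2+\psi\cdot Y(z_t)]+\tO(\e^2),\\
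\partial_r[f_0(x_t,v_t)-f_0(x,v)]&=\mu\,\psi\cdot[Y(z_t)-Y(z)]+\tO(\e^2).
\end{align*}

We have no modulus of continuity for $Y$, so $z_t$ cannot be replaced pointwise by $z-w_1t$. The replacement becomes possible after integration over $w_1$, by a change of variable of a kind familiar in kinetic theory \cite{guo}. At fixed $t,w_2,w_3$ define
\[
\hat w_1=\frac{z-z_t}t=\frac1t\int_0^t\nabla z(x_{t'})\cdot v_{t'}\,\dd t' .
\]
We have $\partial_{w_1}x_t=\tO(1)$ and $\partial_{w_1}v_t=e_1+\tO(\e^2)$. Hence $\hat w_1=w_1+\tO(\e^\theta)$ and $\partial\hat w_1/\partial w_1=1+\tO(\e^\theta)$, uniformly down to $t=0$. Now $Y(z_t)=Y(z-\hat w_1t)$ exactly. Passing to the variable $\hat w_1$ changes the smooth factors by $\tO(\e^\theta)$, and they multiply $Y=O(\e^{1+\theta})$. Extending the resulting integrals to all $t$ and $w$ costs less than any power of $\e$.

Thus, for every polynomial $P(w)$,
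\begin{align}
\int Ph\,\dd w&=\int P\mu w_1\Big[h_0\psi_2-\psi\cdot\!\int_0^\infty\! e^{-t}Y(z-w_1t)\,\dd t\Big]\dd w+\tO(\e^2),\label{m0}\\
\int P\,\partial_rh\,\dd w&=\int P\mu\,\psi\cdot\Big[\int_0^\infty\! e^{-t}Y(z-w_1t)\,\dd t-Y(z)\Big]\dd w+\tO(\e^2).\label{m1}
\end{align}

These expressions lead to the $2\times2$ convolution kernels $K_m$, $m=0,2$, defined by
\[
(K_m*Y)(z)=\int\dd w\,\mu\,w_1^m\,\psi\psi^{\sf T}\int_0^\infty e^{-t}Y(z-w_1t)\,\dd t .
\]
They are integrable against any power of $|z|$, so $K_m*Y=O(\rho^{1+\theta})$ by (\ref{rho}). Their Fourier transforms are
\begin{equation}\label{K}
\hat K_m(k)=\int\frac{\mu\,w_1^m\,\psi\psi^{\sf T}}{1+k^2w_1^2}\,\dd w .
\end{equation}
In particular $K_2''=K_0-\Pi\delta$, where $\Pi=\int\mu\psi\psi^{\sf T}\dd w$.

\case{The currents}

Let $J_f(r)$ and $L_f(r)$ be the currents (\ref{JL}) of the trial solution. Eq.~(\ref{weak}) holds for it too, and gives
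\begin{equation}\label{div}
J_f'=-4\pi r^2\nu\int h\,\dd v,\qquad L_f'=-4\pi r^2\nu\int Eh\,\dd v .
\end{equation}
With $j=4\pi r^2\bar n\sqrt{\bar T}$, we measure the mismatch of the currents by the dimensionless vector
\[
\Delta=\Big(\frac{J_f-J}j,\ \frac{L_f-L-(\phi+5\bar T/2)(J_f-J)}{j\bar T}\Big).
\]

The Maxwellian carries the currents $J$ and $J(u^2/2+5T/2+\phi)$. The remaining parts follow from Eq.~(\ref{m0}) with $P=w_1\psi$, where
\[
\int\mu w_1^2\psi_2\,\dd w=0,\qquad\int\mu w_1^2\psi_2^2\,\dd w=\frac52 .
\]
The term with $h_0$ contributes nothing to $J_f$. To $L_f$ it contributes $10\pi rnT^2H/\nu$, which by Eq.~(\ref{H}) is exactly $L-J(5T/2+\phi)$. Further, $Ju^2/(j\bar T)=O(\e^3)$. In the terms with $Y$, replacing $n,T$ by $\bar n,\bar T$ costs $O(\e^{1+2\theta})$. Therefore
\begin{equation}\label{D0}
\Delta=-K_2*Y+\tO(\e^2).
\end{equation}

Since $\hat K_2$ decays as $k^{-2}$, we need the same estimate for two derivatives. Eq.~(\ref{div}) gives the identity
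\[
\partial_z\Delta=\Gamma\Delta-\frac{\nu}{\bar\nu\bar n}\int\psi\Big(\frac v{\sqrt{\bar T}}\Big)h\,\dd v,\qquad
\Gamma=-\begin{pmatrix}\partial_z\ln j&0\\ \bar T^{-1}\partial_z(\phi+\frac52\bar T)&\partial_z\ln(j\bar T)\end{pmatrix}.
\]
Here $\Gamma=O(\e)$ and $\partial_z\Gamma=O(\e^2)$. By Eq.~(\ref{m0}), $\Delta$, $\partial_z\Delta$ and the normalized moments of $h$ are $O(\e)$. On differentiating once more, every term is thus $O(\e^2)$, except the one in which the derivative falls on $h$. That term is given by Eq.~(\ref{m1}) with $P=\psi$, up to a change of normalization that costs $O(\e^{1+2\theta})$. So
\begin{equation}\label{D2}
\partial_z^2\Delta=\Pi Y-K_0*Y+\tO(\e^2)=-\partial_z^2(K_2*Y)+\tO(\e^2).
\end{equation}

Put $\mathcal R[Y]=\Delta+K_2*Y$ and fix $\theta'\in(\theta,1)$. Eqs.~(\ref{D0}) and (\ref{D2}), with interpolation on unit intervals for the first derivative, give
\begin{equation}\label{rem}
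|\mathcal R|+|\partial_z\mathcal R|+|\partial_z^2\mathcal R|\le C\rho^{1+\theta'}\qquad(r\le2R).
\end{equation}
Continuous functions are weak-$*$ dense in $\mathcal B$, and $\mathcal R[Y](z)$ is weak-$*$ continuous in $Y$. Hence (\ref{rem}) holds for every $Y\in\mathcal B$, with derivatives in the sense of distributions. The $O(\e)$ bound on the normalized moments of $h$ extends in the same way.

\case{Self-consistency}

The kernel $(1-\partial_z^2)K_2=\Pi\delta+K_2-K_0$ has the transform $(1+k^2)\hat K_2(k)$. This matrix is positive definite for all real $k$, and so is $\Pi$, because $\psi_1$ and $\psi_2$ are linearly independent.

We use the weighted Wiener lemma \cite{grs}. It states that if $F\in L^1(\mathbb R,(1+|z|)^2\dd z)$, $d\ne0$, and $d+\hat F$ has no real zero, then $d\,\delta+F$ has a convolution inverse of the same form. Applied to the determinant, it shows that $(1-\partial_z^2)K_2$ has a matrix inverse $W$ with entries of this form. Define
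\[
\Phi(Y)=W*(1-\partial_z^2)\big[\chi(r/R)\,\mathcal R[Y]\big],
\]
where the bracket is continued by zero for $z>z(2R)$. By (\ref{rho}) and (\ref{rem}),
\[
|\Phi(Y)|\le C\rho^{1+\theta'}\le\rho^{1+\theta}
\]
once $R$ is small. So $\Phi$ maps $\mathcal B$ into itself.

The map is also weak-$*$ continuous. Along a convergent sequence the bracket converges pointwise and is bounded together with two derivatives. These derivatives then converge weak-$*$, and convolution with $W$ preserves such convergence. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $Y$.

Convolving $Y=\Phi(Y)$ with $K_2$, we get
\[
K_2*Y=\chi(r/R)\,(\Delta+K_2*Y).
\]
Thus $\Delta=0$ for $r<R$, that is, $J_f=J$ and $L_f=L$. The first equality gives $\int v_rh\,\dd v=0$. Eq.~(\ref{div}) then gives $\int h\,\dd v=\int v^2h\,\dd v=0$. The tangential momentum vanishes by symmetry. So $n$, $u$, $T$ are the true moments of $f$, and Eqs.~(\ref{bgk}), (\ref{max}) hold exactly for $r<R$.

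This proves our main result. {\it Let $G,\gamma>0$. Let either $J=0$, $L>0$, $\omega>-1$, or $J>0$, $\omega>0$. For every $\theta\in(1/2,1)$ there is $\e_*>0$, depending only on $\omega$ and $\theta$, such that the punctured ball $0<\e(r)<\e_*$ carries a positive steady state with these currents. It is an overdamped cusp, and
\begin{equation}\label{main}
n=n_0r^{-2-b}\,[1+O(\e^\theta)],\qquad T=T_0r^{-b}\,[1+O(\e^\theta)],
\end{equation}
with the constants (\ref{hyd}) and (\ref{A}) or (\ref{B}). In local thermal units, each moment of $f$ differs from its Maxwellian value by $O(\e)$.}

For $\omega=3/2$ one has $\e\propto r^{5/7}$ with a source of heat, and $\e\propto r^{3/5}$ with a source of mass. A source of heat produces $n\sim r^{-5/2}$ for Maxwell molecules and $n\sim r^{-8/3}$ for hard spheres.

\subsection{Overdamped core: fast particles}

Although their moments are nearly Maxwellian, these solutions have non-Gaussian tails. As in other problems with steep temperature gradients \cite{shoub}, fast particles arrive from hotter regions. Fix $r<R$ and let the speed $V$ tend to infinity. In the units of Section~\ref{exist}, emission at radius $s$ and survival up to $r$ suggest the exponent
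\[
I(V)=\min_{s>0}\Big[\frac{V^2s^b}2+\frac{s^{-q}}{qV}\Big]
=\Big(1+\frac bq\Big)\frac{V^2s_*^b}2,\qquad s_*^{b+q}=\frac2{bV^3}.
\]
In case (\ref{A}), $\bar T(s_*)\asymp V^{3/4}$ and $I\asymp V^{5/4}$. In case (\ref{B}) both are of order $V$. We now show that $I$ is the true exponent.

For the upper bound, let $|v|=V$ and $S=\sigma_t+|v_t-\vec u(x_t)|^2/2T(r_t)$. At radii with $\bar T\le V^{3/2}$ the speed is $V(1+o(1))$ and $u=o(V)$. There are three possibilities.

(i) If $\bar T(r_t)\le V^{1/2}$, the second term of $S$ exceeds $cV^{3/2}$.

(ii) If $V^{1/2}<\bar T(r_t)\le V^{3/2}$, that term is $\simeq V^2r_t^b/2$. The orbit has crossed all radii between $r_t$ and $r$, so $\sigma_t\ge(1-o(1))r_t^{-q}/(qV)$.

(iii) If $\bar T(r_t)>V^{3/2}$, the same crossing argument gives $\sigma_t\ge cV^{3q/(2b)-1}\ge cV^2$.

Hence $S\ge(1-o(1))I(V)$, uniformly in $t$ and in the direction of $v$. By Eqs.~(\ref{f}) and (\ref{range}), for any small $\eta>0$,
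\[
f(r,v)\le C\,e^{-(1-\eta)(1-o(1))I(V)}\int_0^\infty(\Lambda/\e)^Ne^{-\eta\sigma}\,\dd\sigma .
\]
The integral is bounded by a power of $V$.

For the lower bound, use Eq.~(\ref{esc}) with $F=1/v_r$ for $v_r>V$ and $F=0$ otherwise. Keep only
\[
s_*\le s\le(1+\eta)s_*,\qquad 0\le v_r-(1+\eta)V\le1,\qquad |v_\perp|\le1 .
\]
Since $|\phi(s)|=O(V)$, these particles have $a>V$ for large $V$. Their contribution is at least a power of $V$ times $\exp[-(1+\eta)^3(1+o(1))I(V)]$.

Letting $\eta\to0$ and restoring the units, we find that {\it at every radius $r<R$ the solutions of Section~\ref{exist} satisfy}
\begin{equation}\label{tail}
-\ln\int_{|v|>V}f\,\dd v\simeq
\begin{cases}
\dfrac23\Big[\dfrac{10(1-b^2)}{GL}\Big]^{1/4}V^{5/4},& J=0,\\[3mm]
\dfrac34\Big[\dfrac{20b(1-b^2)}{(4-b)GJ}\Big]^{1/3}V,& J>0.
\end{cases}
\end{equation}
The powers $5/4$ and $1$ do not depend on $\omega$, and the constants do not depend on $\gamma$ or $r$. For $\omega=3/2$ the brackets equal $450/(49GL)$ and $28/(15GJ)$.

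By the Cauchy--Schwarz inequality, a finite value of $\int f^2/f_0\,\dd v$ would imply a Gaussian tail. This integral is therefore infinite, and Grad's Hermite series \cite{grad} diverges in its natural norm at every radius.

\subsection{Underdamped halo}

Finally, consider a steady state defined for all large $r$, with
\begin{equation}\label{thin}
\int^\infty\nu\,\dd r<\infty .
\end{equation}
Nothing is assumed about the interior, which may contain any sources. Both halos of \cite{an} have $\nu\sim r^{-2}$ and satisfy (\ref{thin}).

\case{The mass}

Suppose that $\phi$ is bounded. In Eq.~(\ref{esc}) take $F=1/v_r$. Keep a fixed shell of radii $s$, and a fixed bounded open set of velocities for which $a\ge1$ for all $r$. By (\ref{thin}) we get $r^2n(r)\ge c$ for large $r$. The Poisson equation then gives $\phi'\ge c/r$, a contradiction.

Thus {\it under condition (\ref{thin}), $\phi\to+\infty$. The mass is infinite, and $n=O(r^{-\alpha})$ is impossible for any $\alpha>2$.} This excludes the $r^{-7/2}$ halo. The singular isothermal sphere shows that the value $2$ is sharp.

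\case{The currents}

Since $r^3\phi'$ increases strictly, the effective potential $\phi+|x\times v|^2/2r^2$ has at most one critical point, which is a minimum. It also tends to infinity. Every orbit leaving the sphere of radius $r$ therefore returns in a finite time, with $v_r$ reversed.

Pair the two ends of each such excursion and integrate Eq.~(\ref{bgk}) along it. The excursions sweep out disjoint parts of the region $|x|>r$. For $A=1$ or $A=E$, Liouville's theorem gives
\[
\Big|4\pi r^2\int v_rAf\,\dd v\Big|\le\int_{|x|>r}\dd x\,\nu\int|A|\,(f+f_0)\,\dd v .
\]
The left side equals $|J|$ or $|L|$. Letting $r\to\infty$, we conclude that {\it if, in addition to (\ref{thin}),
\[
\int^\infty\nu n\,(1+T+u^2+|\phi|)\,r^2\,\dd r<\infty ,
\]
then $J=L=0$.}

In the evaporating halo of \cite{an}, $r^2n$, $T$ and $u$ tend to positive constants and $\phi\sim\ln r$. The integral converges while $J>0$, so this regime cannot occur. The same argument excludes the isothermal flow with constant $u\ne0$ found there from ideal hydrodynamics.

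\section{Conclusion}

Of the five regimes that the moment method suggests for the stellar BGK equation, exactly two belong to solutions of the full equation. They are the cusps fed by a central source of heat or of mass. We constructed both, showed that there is no other type of overdamped cusp, and determined their amplitudes and velocity tails. The other three regimes are ruled out by particles that travel far between collisions.

The constructed solutions occupy the central zone of small Knudsen number. The particles entering this zone are supplied by the construction, not by a prescribed wall. Uniqueness and stability have not been addressed.

The exclusion of the accretion cusp and of the finite-mass halo uses the fact that one BGK collision can produce any velocity. It does not contradict the results of \cite{ss,bw}, which rest on diffusion in small steps. It shows that a kinetic model meant to reproduce them as exact steady states must restrict emission into unbound orbits.

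\end{document}
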